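# A uniform 1PA-7PLT solution for the transition to plunge with a spinning primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-force waveforms for asymmetric binaries must remain accurate across the innermost stable circular orbit. For a spinning primary, the existing composite model joins an adiabatic inspiral to the second post-leading order of the transition to plunge (0PA-2PLT). Its phase error does not vanish with the mass ratio $\varepsilon$. We solve the transition through 7PLT order, for any subextremal spin, with a single formula that also reproduces the first post-adiabatic (1PA) inspiral. The formal phase error is $\mathcal O(\varepsilon)$ throughout. Every coefficient follows from the 1PA inspiral, the first-order periastron advance, and the Teukolsky fluxes of slightly eccentric geodesics. The 2PLT, 3PLT and 5PLT corrections are closed expressions in the leading Painlevé solution. The other orders need only two further spin-independent functions, which we prove cannot be eliminated.

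## I. Introduction and outline

LISA and third-generation ground-based detectors are expected to observe compact binaries with very unequal masses [1]. The multiscale formulation of gravitational self-force theory [2] is well suited to these sources, and it has produced 1PA inspiral waveforms for nonspinning and slowly spinning primaries [3]. Near the innermost stable circular orbit (ISCO), however, the inspiral expansion fails. It gives way to a transition expansion in powers of $\varepsilon^{1/5}$ [4].

At leading order the transition obeys the first Painlevé equation [5], and the inspiral selects its tritronquée solution [6]. Compère and Küchler showed that every higher order in Kerr obeys a sourced linearized Painlevé equation, writing the self-force as a function of the radius [7]. Küchler, Compère, Durkan and Pound included the field equations for nonspinning binaries [8]. They set up the hierarchy through 7PLT order, which a composite with a 1PA inspiral requires, and built waveforms at 2PLT order. Recent extensions to inclined [6] and eccentric [9] orbits work at leading order.

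The closest work is that of Honet, Küchler, Pound and Compère [10]. They derived the 2PLT equations in Kerr, solved them numerically, and built a 0PA-2PLT composite. They named the 1PA-7PLT composite as the next step, and noted that it involves unknown matching coefficients.

In this paper we carry out that step analytically. We obtain three results.

1. Up to a gauge choice, the dynamics through 7PLT order is fixed by data on bound orbits. No field equation has to be solved in the transition regime.
2. The dynamics has the explicit solution (20). Besides the leading Painlevé solution it contains two universal functions, and neither can be removed.
3. The same formula is 1PA accurate in the inspiral, with no subtraction of common terms. It lowers the phase error from $\mathcal O(1)$ to $\mathcal O(\varepsilon)$.

We borrow the Weierstrass form of Kerr geodesics [11], Langer's change of variable at a turning point [12], and the logarithm test of Painlevé analysis [13]. Kawai and Takei used a Langer-type map to reduce the other Painlevé equations to the first [14].

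As in Refs. [7, 8, 10], our error orders refer to formal asymptotic expansions. They rest on the locality assumption stated in Sec. II A. We report no numerical results.

The paper is organized as follows. In Sec. II we reduce the forced motion to one third-order equation, and in Sec. III we fix its coefficients from bound orbits. We solve it through 7PLT order in Sec. IV. In Sec. V we match the solution with the inspiral and estimate the phase error. Section VI describes waveform generation, and three appendices supply the supporting algebra.

## II. Forced motion and circular geodesics

### A. Setup and conventions

A nonspinning secondary moves in the equatorial plane of a Kerr black hole of unit mass and fixed spin $\chi\in(-1,1)$. Its specific energy and angular momentum are $E$ and $L$, its azimuth is $\phi_p$, and $\Omega=d\phi_p/dt>0$. A star denotes the geodesic ISCO, and $\lambda:=\varepsilon^{1/5}$.

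In the inspiral, the forcing function $F=d\Omega/dt$ is expanded at fixed $\Omega$ as $\varepsilon F_{(0)}+\varepsilon^2F_{(1)}+\dots$. In the transition it is expanded at fixed $(\Omega-\Omega_\star)/\lambda^2$, and its term of relative order $\lambda^n$ is called $n$PLT.

We adopt the locality assumption of the phase-space approach [2, 8, 15] in the following form:

*Near the circular geodesics, including the ISCO, the self-force and the waveform amplitudes are $\varepsilon$ times smooth functions of $(r,u^r,L,\varepsilon)$. The same functions describe quasicircular and slightly eccentric motion.*

This is the structure that arises when the field equations are expanded in slow time derivatives. We use only finitely many derivatives of these functions. They also depend on the evolving corrections $\delta M$ and $\delta\chi$ to the primary, which we eliminate in Appendix B.

### B. Geodesic motion

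Let a prime denote the derivative with respect to Mino time $\zeta$, where $d\tau=r^2d\zeta$. Define $x=L-\chi E$ and $\beta=L^2+\chi^2(1-E^2)$. Equatorial geodesics obey

$$[(1/r)']^2=E^2-1+2/r-\beta/r^2+2x^2/r^3,\tag{1}$$

$$T:=t'=\frac{(r^2+\chi^2)^2E-2\chi rL}{\Delta}-\chi^2E,\qquad T\Omega=L+\frac{2\chi rE-\chi^2L}{\Delta},\tag{2}$$

with $\Delta=r^2-2r+\chi^2$. We introduce the variable

$$X:=6x^2/r-\beta.\tag{3}$$

Differentiating Eq. (1) twice gives $X'''=XX'$, exactly and for every spin. This equation has two first integrals,

$$I:=X''-\tfrac12X^2,\qquad J:=\tfrac12X'^2+\tfrac13X^3-XX''.\tag{4}$$

Setting $1/r=0$ in their polynomial expressions gives their values on a geodesic:

$$I=6x^2-\tfrac12\beta^2,\qquad J=18x^4(E^2-1)+6x^2\beta-\tfrac13\beta^3.\tag{5}$$

For circular geodesics, let $A=r^3-3r^2+2\chi r^{3/2}$ and $D=r^2-6r+8\chi r^{1/2}-3\chi^2$. Then

$$\Omega_c=\frac1{r^{3/2}+\chi},\qquad T_c=\frac{r^2}{\Omega_c\sqrt A},\qquad X=-\frac{r^2D}{A}.\tag{6}$$

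Thus $-X$ is the squared epicyclic frequency in Mino time, and the ISCO lies at $X=0$.

Appendix A shows that $dX/dr<0$ for $r\ge r_\star$, and that $(X,X',X'')$ are coordinates on phase space near these orbits. We therefore regard $\Omega_c$ and $T_c$ as functions of $X$. Away from circular orbits, Eqs. (2)–(5) define geodesic functions $T_0(X,X',X'')$ and $\Omega_0(X,X',X'')$, both even in $X'$.

### C. Orbital motion with the self-force

We now define $X$ by Eq. (3) with the osculating $E$ and $L$, and differentiate along the forced motion. For small $\varepsilon$, the variables $(X,X',X'')$ remain coordinates. The function $X'''-XX'$ is smooth on phase space and vanishes at $\varepsilon=0$. Hence the forced motion is exactly

$$X'''-XX'=\varepsilon\,G(X,X',X'';\varepsilon)\tag{7}$$

for a smooth function $G$.

In the transition, $X$, $X'$, $X''$ and $\varepsilon$ scale as $\lambda^2$, $\lambda^3$, $\lambda^4$ and $\lambda^5$. We call these exponents weights. A term of weight $k$ in $G$ or $T$ first contributes at $k$PLT order, as does a term of weight $k+2$ in $\Omega$. In the inspiral, $X'=\mathcal O(\varepsilon)$ and $X''=\mathcal O(\varepsilon^2)$. We call a term *negligible* if it lies beyond both 1PA and 7PLT order.

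Taylor expansion in $(X',X'',\varepsilon)$ gives, up to negligible terms,

$$G=G_0+G_3X'+G_4X''+\varepsilon G_5+G_6X'^2+G_7X'X'',\tag{8}$$

where each $G_k$ is a smooth function of $X$.

The time and phase also receive corrections, $T=T_0+\varepsilon T_1+\dots$ and $\Omega=\Omega_0+\varepsilon\Omega_1+\dots$. We absorb them with the redefinition

$$X\to X+\varepsilon[k_0(X)+k_1X'+k_2X''],\qquad d\zeta\to[1+\varepsilon k_3(X)]\,d\zeta,$$

which preserves the form of Eq. (7). At $X'=X''=0$ it shifts $\Omega_1$ by $-k_0\partial_X\Omega_c$ and $T_1$ by $-k_0\partial_XT_c-k_3T_c$. Since $\partial_X\Omega_c\ne0$, we can make both vanish there.

At the ISCO, the constants $k_1$ and $k_2$ shift $\partial_{X'}\Omega_1$ and $\partial_{X''}\Omega_1$ by $-k_1\partial_X\Omega_c$ and $-k_2\partial_X\Omega_c$. We set these derivatives to zero as well. The remaining corrections have weight at least 8 in $T$ and at least 10 in $\Omega$, and they are $\mathcal O(\varepsilon^2)$ in the inspiral. We may therefore take $T=T_0$ and $\Omega=\Omega_0$.

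Finally, $G_7$ is pure gauge. Only $G_7(0)$ matters at our order. The change $X\to X+\varepsilon kX''$ adds $2kX'X''$ to $G$, because $(X''''-XX'')'=2X'X''$ on geodesics. We choose $k=-G_7(0)/2$. The relation $\Omega=\Omega_0$ is then restored by shifting $\phi_p$ by $\varepsilon k(T_c\partial_X\Omega_c)_\star X'$. This shift is $\mathcal O(\varepsilon^{8/5})$ and can be absorbed in the mode amplitudes. From now on $G_7=0$.

## III. The inspiral and neighboring bound orbits

In this section we determine the five remaining functions in Eq. (8).

### A. Post-adiabatic expansion

Under the reversal $(t,\phi)\to(-t,-\phi)$, $X$ and $X''$ are even and $X'$ is odd. The first-order conservative force therefore produces the part of $G$ that is odd in $X'$. The dissipative force produces the even part.

Linearizing the conservative equation about constant $X$ gives the squared Mino frequency $-(X+\varepsilon G_3)$. Hence

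$$\hat X:=X+\varepsilon G_3=-T_c^2\,\Omega_r^2,\qquad\Omega_r^2=\omega_0(\Omega_c)+\varepsilon\,\omega_1(\Omega_c).\tag{9}$$

Here $\Omega_r$ is the radial frequency and $\omega_0=\Omega_c^2D/r^2$. The correction $\omega_1$ is equivalent to the self-force periastron advance, which has been computed in Schwarzschild and in Kerr [16]. It must be expressed with the same asymptotic time and unit of mass as $F_{(1)}$.

In the inspiral, Eq. (7) gives

$$X'=-\varepsilon g/\hat X+\mathcal O(\varepsilon^3),\qquad g:=G_0+\varepsilon G_5.\tag{10}$$

Since $F=X'\partial_X\Omega_c/T_c$ at this order, we obtain

$$g=\frac{T_c^3}{\partial_X\Omega_c}\left[\omega_0F_{(0)}+\varepsilon\left(\omega_0F_{(1)}+\omega_1F_{(0)}\right)\right].\tag{11}$$

The ISCO poles of $F_{(0)}$ and $F_{(1)}$ cancel in this combination, because $g$ is smooth. In terms of the total energy flux $\varepsilon^2\mathcal F$, the leading term is $G_0=-2r^{7/2}(dX/dr)\mathcal F/\Omega_c>0$. Any smooth extension of $g$ and $\hat X$ beyond the ISCO gives the same transition expansion.

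### B. Slightly eccentric orbits

Equations (4) and (7) imply $I'=\varepsilon G$ and $J'=-\varepsilon XG$. Their averages over a bound geodesic follow from the Teukolsky fluxes [17]:

$$\langle I'\rangle=\langle T\rangle\left(\dot E\,\partial_EI+\dot L\,\partial_LI\right),$$

and likewise for $J$. Brackets denote Mino-time averages, $\dot E$ and $\dot L$ are the flux-balance rates, and $I$ and $J$ are the polynomials (5). The $\mathcal O(\varepsilon)$ differences between Eqs. (4) and (5) contribute total derivatives, which average to zero.

Write $I=-X_0^2/2$ with $X_0<0$, and let $\eta=X-X_0$. The geodesic equation becomes $\eta''=X_0\eta+\eta^2/2$. Its energy,

$$\mathcal E:=J-\tfrac13X_0^3=\tfrac12\eta'^2-\tfrac12X_0\eta^2-\tfrac16\eta^3,$$

is quadratic in the eccentricity. We have $\langle\eta''\rangle=0$, and to first order in $\mathcal E$,

$$\langle\eta'^2\rangle=-\langle\eta\eta''\rangle=\mathcal E,\quad\langle\eta^2\rangle=-\frac{\mathcal E}{X_0},\quad\langle\eta\rangle=\frac{\mathcal E}{2X_0^2},\quad\langle\eta''^2\rangle=-X_0\mathcal E.$$

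The fluxes at quadratic order in the eccentricity define two functions $\mathcal A$ and $\Gamma$:

$$\langle I'\rangle=\varepsilon[G_0(X_0)+\mathcal A(X_0)\mathcal E+\dots],\qquad\langle\mathcal E'\rangle=\varepsilon[\Gamma(X_0)\mathcal E+\dots].\tag{12}$$

We now average $I'=\varepsilon G$ and $\mathcal E'=J'+X_0I'=-\varepsilon\eta G$. Dropping the subscript on $X_0$, we find

$$\Gamma=G_4+\frac{\partial_XG_0}{X}-\frac{G_0}{2X^2},\tag{13a}$$

$$\mathcal A=G_6-\partial_XG_4+\frac{\partial_XG_0}{2X^2}-\frac{\partial_X^2G_0}{2X}-XG_8,\tag{13b}$$

where $G_8$ is the coefficient of the negligible monomial $X''^2$.

Equation (13a) determines $G_4$. The limit $X\to0^-$ of Eq. (13b) then determines $G_6(0)$, since $G_8$ drops out. This is the only value of $G_6$ that enters through 7PLT order, so the first result of Sec. I is established.

## IV. The transition-to-plunge expansion

### A. Closed form at 2PLT order

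We use the normalization of Ref. [10], with a subscript $u$ denoting differentiation. The leading forcing function $y(u)>0$ satisfies

$$y(yy_u)_u-uy=1,\qquad y\sim-u^{-1}-3u^{-6}+\dots\quad(u\to-\infty).\tag{14}$$

Using this equation, its linearization can be written as

$$\mathcal P_y(z)=y\,(yz)_{uu}+z/y.$$

Nonzero solutions of $\mathcal P_y(z)=0$ oscillate as $|u|^{1/4}\cos(\tfrac25|u|^{5/2}+\text{const})$ at early times. Matching with a quasicircular inspiral requires an asymptotic series in powers of $u$. It therefore selects a unique solution at each order.

The 2PLT forcing function of Ref. [10] is a linear combination of three functions, defined by $\mathcal P_y(z_1)=u$, $\mathcal P_y(z_2)=u^2y$ and $\mathcal P_y(z_3)=y^2y_u$. Direct differentiation with Eq. (14) gives

$$\begin{aligned}\mathcal P_y(uy)&=3u+2u^2y+4y^2y_u,\\ \mathcal P_y(u^2y_u)&=4u+5u^2y+2y^2y_u,\\ \mathcal P_y(yy_u^2-1)&=3u+2u^2y+2y^2y_u.\end{aligned}$$

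Inverting this system yields

$$z_3=\frac{1+uy-yy_u^2}{2},\quad z_1=\frac{5uy-2u^2y_u-16z_3}{7},\quad z_2=\frac{3u^2y_u-4uy+10z_3}{7}.\tag{15}$$

At early times $z_1\sim-1-5u^{-5}$, $z_2\sim1+8u^{-5}$ and $z_3\sim-u^{-5}$, in agreement with the recursions of Ref. [10]. No new differential equation is needed at this order. We next extend this simplification to higher orders.

### B. Change of variables

Let $X_\varepsilon=\mathcal O(\varepsilon)$ be the zero of $\hat X$, which is the self-force-corrected ISCO. We define $W(X)$, with the sign of $\hat X$, by

$$\frac25|W|^{5/2}=\left|\int_{X_\varepsilon}^X\frac{|\hat X|^{3/2}}{g}\,dX\right|,\qquad R:=\frac{gW}{\hat X},\qquad\frac{ds}{d\zeta}:=RW_X.\tag{16}$$

Because the zero is simple, $W$ and $R$ are smooth, with $W_X>0$ and $R>0$. By Eqs. (9) and (10), the integral equals $\varepsilon\int\Omega_r\,dt$ along the inspiral. It thus measures the epicyclic phase that remains before the ISCO.

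The definitions imply $R^3W_X^2=g$, $R^2W_X^2W=\hat X$ and $X'=RW_s$. With $K=X'^2/2$, Eq. (7) reads

$$K_{XX}=\hat X+\varepsilon(g+G_4K_X+2G_6K)/X'.$$

We substitute $K=R^2W_s^2/2$ and multiply by $W_s/(R^2W_X^2)$. The result is

$$W_{sss}-WW_s=\varepsilon+aW_sW_{ss}+bW_s^3+\varepsilon\left(pW_{ss}+qW_s^2\right),\tag{17}$$

where

$$a=-\partial_W\ln(R^4W_X),\quad b=-\frac{(R^2)_{XX}}{2R^2W_X^2},\quad p=\frac{G_4}{RW_X},\quad q=\frac{G_4RR_X+G_6R^2}{g}.\tag{18}$$

Write $a=a_0+a_1W+a_2W^2+\dots$, and similarly for $b$, $p$ and $q$. Through 7PLT order only eight numbers appear: $a_0,a_1,a_2,b_0,b_1,p_0,p_1,q_0$. We leave their dependence on $\varepsilon$ unexpanded. The odd PLT orders are then contained in these numbers and in the map (16), and Eq. (17) generates only even orders.

### C. Solution through 7PLT order

We define two spin-independent functions as the matched solutions of

$$\mathcal P_y(Z_4)=yy_u,\qquad\mathcal P_y(Z_6)=y^2.\tag{19}$$

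At early times $Z_4\sim u^{-4}$ and $Z_6\sim-u^{-3}$, with corrections in powers of $u^{-5}$. The solution of Eq. (17), parametrized by $u$, is

$$\boxed{\begin{aligned}v&=y+\lambda^4\kappa_4Z_4+\lambda^6\kappa_6Z_6,\qquad w=v\,v_u,\\ W/\lambda^2&=u+\lambda^2cw+\lambda^4(c_1uw+d_0v^2)+\lambda^6(c_2u^2w+d_1uv^2+ew^2),\\ du/ds&=\lambda v\,(1+\lambda^6nv^2).\end{aligned}}\tag{20}$$

The coefficients at orders $\lambda^2$ and $\lambda^4$ are

$$c=\frac{a_0}2,\quad c_1=\frac{6b_0-a_1+7c^2}{10},\quad d_0=\frac{3a_1-8b_0-c^2}{10},\quad\kappa_4=p_0+\frac{a_0^2-7a_1+12b_0}{5}.\tag{21}$$

At order $\lambda^6$ they are

$$\begin{aligned}c_2&=(S_1-S_4)/6,\\ d_1&=(26S_1-36S_2+18S_3-5S_4)/90,\\ e&=(-23S_1+18S_2-9S_3+20S_4)/45,\\ n&=(-86S_1+126S_2-18S_3-25S_4)/360,\\ \kappa_6&=S_5+(446S_1-486S_2+18S_3-335S_4)/360,\end{aligned}\tag{22}$$

where

$$\begin{aligned}S_1&=a_2+c\,(2a_1+6c_1+2c^2),\\ S_2&=b_1+c\,(a_1+3b_0+6c_1+5d_0+2c^2),\\ S_3&=c\,(a_1+5c_1+10d_0),\\ S_4&=p_1+c\,(p_0-\kappa_4+a_1+4c_1+2c^2),\\ S_5&=q_0+c\,(p_0-\kappa_4+3b_0+4c_1+5d_0+2c^2).\end{aligned}\tag{23}$$

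Appendix C verifies that Eq. (20) satisfies Eq. (17) with relative error $\mathcal O(\lambda^8)$. Each order has an early-time power series, so by the uniqueness noted above it is the matched solution through 7PLT order.

The individual forcing functions follow by expanding $F=\Omega_0'/T_0$ at fixed $(\Omega-\Omega_\star)/\lambda^2$. This takes only algebra and differentiation, and Eq. (14) eliminates $y_{uu}$. Through 5PLT order, $Z_4$ appears only once, as a multiple of $\kappa_4Z_4$ at 4PLT order. The 2PLT, 3PLT and 5PLT forcing functions are therefore rational in $(u,y,y_u)$.

### D. Necessity of the two new functions

We now prove that no nonzero combination $z=\alpha_4Z_4+\alpha_6Z_6$ with constant coefficients is rational in $(u,y,y_u)$.

Define $\theta$ by $du/d\theta=y$. With a suitable origin, Eq. (14) becomes the Painlevé equation $u_{\theta\theta}=u^2/2+\theta$. Its solution is meromorphic and has a pole at a real $\theta_0$ [6]. With $\xi=\theta-\theta_0$, substitution gives

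$$\begin{aligned}u&=12\xi^{-2}-\tfrac1{10}\theta_0\xi^2-\tfrac16\xi^3+\mathcal O(\xi^4),\\ yy_u&=72\xi^{-4}-\tfrac15\theta_0-\xi+\mathcal O(\xi^2),\\ y^2&=576\xi^{-6}+\tfrac{48}5\theta_0\xi^{-2}+24\xi^{-1}+\mathcal O(1).\end{aligned}$$

The function $\psi=yz$ obeys $y\psi_{uu}+\psi/y^2=S$, with $S=\alpha_4yy_u+\alpha_6y^2$. The homogeneous equation has two formal Laurent solutions,

$$\psi_1=1+\xi^5/840+\dots,\qquad\psi_2=u+\xi^3/30+\dots.$$

They are obtained from $1$ and $u$ by summing the iterates of $\psi\mapsto-\int d\theta\,y\int d\theta\,\psi/y^2$. Every integrand is regular at $\xi=0$, and each step raises the order in $\xi$ by five.

If $z$ were rational in $(u,y,y_u)$, then $\psi$ would have a Laurent series in $\xi$. The Wronskian identity

$$\frac{d}{d\theta}\left(\psi_j\,\partial_u\psi-\psi\,\partial_u\psi_j\right)=\psi_jS$$

would then force $\psi_jS$ to have zero residue for $j=1,2$. The series above give

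$$\operatorname{Res}(\psi_1yy_u)=0,\qquad\operatorname{Res}(\psi_1y^2)=\frac{864}{35},\qquad\operatorname{Res}(\psi_2yy_u)=-\frac{108}{5}.\tag{24}$$

The first two values imply $\alpha_6=0$, and the third then implies $\alpha_4=0$. This proves the claim. In particular, the 4PLT forcing function is rational if and only if $\kappa_4$ vanishes at $\varepsilon=0$.

## V. Matching with the inspiral

### A. Early-time behavior

We now use Eq. (20) over the whole evolution, keeping the map (16) unexpanded. In the inspiral, $\bar u=\lambda^2u<0$ is held fixed. The early-time series give

$$\begin{aligned}\lambda^3v&=-\frac{\varepsilon}{\bar u}\left[1+\varepsilon^2\left(\frac3{\bar u^5}-\frac{\kappa_4}{\bar u^3}+\frac{\kappa_6}{\bar u^2}\right)+\mathcal O(\varepsilon^4)\right],\\ W&=\bar u+\varepsilon^2\left(-\frac c{\bar u^3}+\frac{d_0-c_1}{\bar u^2}+\frac{d_1-c_2}{\bar u}\right)+\mathcal O(\varepsilon^4).\end{aligned}$$

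Equations (21)–(23) imply $c_1-d_0-\kappa_4=a_1-b_0-p_0$ and $\kappa_6+n=a_2-b_1-p_1+q_0$. Using $X'=RW_s$, we find

$$X'=-\frac{\varepsilon g}{\hat X}\left\{1+\varepsilon^2\left[\frac3{W^5}+\frac{a_0}{W^4}+\frac{a_1-b_0-p_0}{W^3}+\frac{a_2-b_1-p_1+q_0}{W^2}\right]+\mathcal O(\varepsilon^4)\right\}.\tag{25}$$

This agrees with Eq. (10), so the solution is 1PA accurate. As a check, the square bracket also reproduces the four strongest poles obtained by iterating Eq. (17) directly.

The series is in decreasing powers of $W$, so it also controls the limit $\Omega\to0$ at fixed $\varepsilon$, provided $g$ stays positive. In that limit $|\hat X|\propto r$, $g$ tends to a constant, and $|W|\propto r$. The relative residual in $X'$ vanishes at least as fast as $\varepsilon^2\Omega^{4/3}$.

The remedy of Ref. [10] does not guarantee this at our order. There, early-time residuals are suppressed by using a transition variable that grows as $1/\Omega$. At 6PLT order an additive composite retains a term in the inverse cube of that variable, which is proportional to $\varepsilon^3\Omega^3$. Unless its coefficient vanishes, it dominates $\varepsilon F_{(0)}\propto\varepsilon\Omega^{11/3}$ at low frequency.

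### B. Phase error

Let $\delta=\Omega-\Omega_\star$, and consider the range from a fixed initial frequency up to $\delta=C\lambda^2$, with $C$ fixed. The relative error in $F$ is $\mathcal O(\varepsilon^2)$ in the inspiral and $\mathcal O(\lambda^8)$ in the transition.

In the overlap region the error therefore consists of terms $\varepsilon^i\delta^j$ with $i\ge2$ and $k:=5i+2j\ge8$. Each satisfies

$$\varepsilon^i|\delta|^j=\frac{\varepsilon^2}{|\delta|}\left(\frac{\varepsilon}{|\delta|^{5/2}}\right)^{i-2}|\delta|^{(k-8)/2}=\mathcal O\!\left(\frac{\varepsilon^2}{|\delta|}\right).$$

In all three regions the relative error is thus $\mathcal O[\varepsilon^2/(|\delta|+\lambda^2)]$. Since $F$ is of order $\varepsilon/(|\delta|+\lambda^2)$, the error in $1/F$ is uniformly $\mathcal O(\varepsilon)$. Integrating $dt=d\Omega/F$ and $d\phi_p=\Omega\,dt$ gives

$$t_{\rm model}-t=\mathcal O(\varepsilon),\qquad\phi_{\rm model}-\phi_p=\mathcal O(\varepsilon).\tag{26}$$

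This is the accuracy of a 1PA inspiral far from the ISCO, now maintained across it. A 0PA-2PLT composite omits $F_{(1)}$ and has an $\mathcal O(1)$ error.

Quasicircular 1PA data alone cannot give Eq. (26). A change in $G_4(0)$ leaves $F_{(0)}$, $F_{(1)}$ and $\Omega_r$ untouched, but it shifts $\kappa_4$. The phase then changes by a nonzero multiple of $\varepsilon^{3/5}\int_{-\infty}^uZ_4\,y^{-2}du$. The eccentricity evolution rate $\Gamma$ supplies this missing number.

## VI. Waveform generation

### A. Mode amplitudes

The locality assumption gives the spherical-harmonic modes of the strain as

$$h_{\ell m}=\varepsilon\left[H^{(1)}_{\ell m}+\mathcal B_{\ell m}X'+\mathcal C_{\ell m}X''+\varepsilon\tilde H_{\ell m}\right]e^{-im\phi_p},\tag{27}$$

with coefficients that are smooth in $X$. The omitted terms are of relative order $\varepsilon^{6/5}$ in the transition and $\varepsilon^2$ in the inspiral.

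These coefficients also follow from bound orbits. Consider a geodesic with $\eta=\eta_0\cos\Upsilon\zeta$ and $\Upsilon^2=-X_0$. The part of the bracket linear in $\eta_0$ is

$$\eta_0\left[\left(\partial_XH^{(1)}_{\ell m}+X_0\mathcal C_{\ell m}\right)\cos\Upsilon\zeta-\Upsilon\mathcal B_{\ell m}\sin\Upsilon\zeta\right].$$

The Teukolsky waveform at linear order in the eccentricity thus fixes $\mathcal B_{\ell m}$ and $\mathcal C_{\ell m}$. Comparison with the second-order inspiral amplitude, on the same time slicing, gives $\tilde H_{\ell m}=H^{(2)}_{\ell m}+\mathcal B_{\ell m}G_0/X$. With Eq. (26), the waveform has relative error $\mathcal O(\varepsilon)$.

### B. Offline and online steps

**Offline step**

- Solve Eqs. (14) and (19) once for $y$, $Z_4$ and $Z_6$.
- For each spin, tabulate $G_0$, $G_3$ and $G_5$ from Eqs. (9) and (11).
- Extract $G_4(0)$, $\partial_XG_4(0)$ and $G_6(0)$ from Eq. (13), and tabulate the amplitudes in Eq. (27).

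**Online step**

- For the given $\varepsilon$, compute the map (16) and the constants (21)–(23).
- Evaluate Eq. (20) to obtain $X(u)$, $X'=RW_s$ and $X''=X'\,dX'/dX$.
- Recover $(r,E,L)$ from Eqs. (3)–(5), and then $T$ and $\Omega$ from Eq. (2).
- Integrate $dt=T\,dX/X'$ and $d\phi_p=\Omega\,dt$, and evaluate Eq. (27).

Passing to the symmetric mass ratio and the total mass changes $G$, $T$ and $\Omega$ by relative amounts $\mathcal O(\varepsilon)$. The derivation allows for such changes, so the same steps apply to re-expanded inputs.

## VII. Outlook

We have extended the quasicircular inspiral-transition solution in Kerr from 0PA-2PLT to 1PA-7PLT order. The hierarchy of transition equations reduces to algebra and two linear equations that depend on neither the spin nor the self-force. All coefficients come from bound orbits.

Some limitations remain. We have assumed the phase-space locality of the self-force rather than derived it from the Einstein equations. The estimates hold at fixed spin, and we do not claim that they are uniform as $\chi\to1$. We have not tested the accuracy at moderate mass ratios, which requires comparison with numerical relativity.

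For nonspinning and slowly spinning primaries, the inputs are available or can be computed with existing Teukolsky codes. For rapid spin, the missing ingredient in the phase is $F_{(1)}$. A hybrid of self-force and post-Newtonian results [18] could stand in for it, provided the poles in Eq. (11) cancel. The next step is to match Eq. (20) at late times with a Kerr version of the merger-ringdown expansion of Ref. [19].

## Appendix A: Coordinates on phase space

Let $B=A/r^2=r-3+2\chi r^{-1/2}$. For $r\ge r_\star>1$ we have $B>0$, $B_r=1-\chi r^{-3/2}>0$ and $D_r=2B$. Equation (6) gives $dX/dr=-\Psi/B^2$, where

$$\Psi=2B^2-DB_r,\qquad\Psi_r=2BB_r-\tfrac32\chi r^{-5/2}D.$$

At the ISCO, $\Psi=2B^2>0$. For $\chi\le0$ it is immediate that $\Psi_r>0$. For $\chi>0$ we use $D=2\int_{r_\star}^rB\,dr\le2(r-1)B$ to obtain

$$r^{5/2}\Psi_r\ge B\left[2r(r^{3/2}-1)-3(r-1)\right]>0.$$

Hence $dX/dr<0$ for all $r\ge r_\star$.

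Next consider the map $(1/r,(1/r)',L)\mapsto(X,X',I)$. At a circular orbit, the differential of Eq. (1) reduces to $dE=\Omega_c\,dL$. The Jacobian is then triangular, with diagonal entries $6x^2$, $6x^2$ and $dI/dL$. Here $x=(r^2-\chi r^{3/2})/\sqrt A>0$.

The last entry can be computed along the circular sequence, where $I=-X^2/2$ and $dL/dr=r^{1/2}D/(2\Omega_cA^{3/2})$. This gives

$$dI/dL=2\Omega_c\,r^{3/2}A^{1/2}\,dX/dr\neq0,$$

which extends to the ISCO by continuity. Since $X''=I+X^2/2$, the variables $(X,X',X'')$ are local coordinates.

## Appendix B: Evolution of the primary

Let $N$ stand for $\delta M$ or $\delta\chi$, so that $\varepsilon N$ is the correction to the corresponding parameter. It obeys $N'=\varepsilon\mathcal H$, where the smooth function $\mathcal H$ is fixed by the horizon fluxes.

Define $\varrho(X)=\mathcal H/G$ at $X'=X''=\varepsilon=0$. The adiabatic history $N_c(X)$ solves $\partial_XN_c=-X\varrho$ and is smooth through the ISCO. Equation (7) implies the identity

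$$\left(N-N_c-\varrho X''+\tfrac12\varrho_XX'^2\right)'=\varepsilon(\mathcal H-\varrho G)+\tfrac12\varrho_{XX}X'^3.$$

The right-hand side consists of terms proportional to $\varepsilon X'$, $\varepsilon X''$, $\varepsilon^2$ and $X'^3$. Its integral over the inspiral and the transition is $\mathcal O(\varepsilon)$. Therefore

$$N=N_c+\varrho X''-\tfrac12\varrho_XX'^2+\mathcal O(\varepsilon).$$

At first order, $N$ describes a perturbation toward a nearby Kerr metric, whose force is conservative. It thus enters Eq. (8) only through $G_3$, $G_5$ and $G_7$. Substitution replaces $N$ by $N_c(X)$ and shifts $G_7$ by $\varrho\,\partial_NG_3$. All other terms are negligible.

Since $G_7$ is pure gauge, it suffices to evaluate $F_{(1)}$ and $\omega_1$ on the adiabatic histories of $\delta M$ and $\delta\chi$.

## Appendix C: Verification of the solution

Let $\mathcal D=v\,d/du$ and $j=uv+1$. Equations (14) and (19) give

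$$\mathcal Du=v,\qquad\mathcal Dv=w,\qquad\mathcal Dw=j+\lambda^4\kappa_4w+\lambda^6\kappa_6v^2+\mathcal O(\lambda^8).$$

Write $W=\lambda^2(u+f)$ and $d/ds=\lambda(1+\lambda^6nv^2)\mathcal D$. We divide Eq. (17) by $\varepsilon$ and discard terms of order $\lambda^8$.

The left-hand side becomes

$$1+\lambda^4\kappa_4w+\lambda^6\kappa_6v^2+\mathcal D\left(\mathcal D^2f-uf-\tfrac12f^2\right)+\lambda^6n\left(4uv^3+8vw^2+5v^2\right).$$

For $\kappa_4=\kappa_6=0$, the operator $\mathcal S[f]=\mathcal D(\mathcal D^2f-uf)$ acts as

$$\begin{aligned}\mathcal S[w]&=2vw,\\ \mathcal S[uw]&=8uvw+3v^3+4w,\\ \mathcal S[v^2]&=6uvw+v^3+6w,\\ \mathcal S[u^2w]&=14u^2vw+12uv^3+6vw^2+8uw+6v^2,\\ \mathcal S[uv^2]&=6u^2vw+7uv^3+12vw^2+6uw+7v^2,\\ \mathcal S[w^2]&=6u^2vw+6uv^3+5vw^2+6uw+6v^2.\end{aligned}$$

The $\kappa_4$ term in $\mathcal D$ adds $\lambda^6c\kappa_4(uw+v^2)$. The quadratic term is

$$-\tfrac12\mathcal D(f^2)=-\lambda^4c^2(uvw+w)-\lambda^6c\left[c_1(2u^2vw+vw^2+2uw)+d_0(uv^3+2vw^2+v^2)\right].$$

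For the right-hand side we need

$$\mathcal D(u+f)=v+\lambda^2cj+\lambda^4\left[(c_1+2d_0)vw+c_1uj\right]+\dots.$$

It follows that $\mathcal D(u+f)\,\mathcal D^2(u+f)=vw+\lambda^2cB_1+\lambda^4B_2+\dots$, where

$$\begin{aligned}B_1&=2uvw+v^3+w,\\ B_2&=(c_1+2d_0)(uv^3+2vw^2+v^2)+(2c_1+c^2)(u^2vw+uv^3)+(c_1+c^2)(uw+v^2).\end{aligned}$$

The right-hand side is then

$$\begin{aligned}&1+\lambda^2a_0vw+\lambda^4\left[a_0cB_1+a_1uvw+b_0v^3+p_0w\right]\\ &+\lambda^6\big[a_0B_2+a_1c(uB_1+vw^2)+a_2u^2vw+3b_0cv^2j+b_1uv^3\\ &\qquad+p_0c(uw+v^2)+p_1uw+q_0v^2\big].\end{aligned}$$

At order $\lambda^2$ we obtain $2c=a_0$. At order $\lambda^4$, the coefficients of $uvw$, $v^3$ and $w$ give

$$8c_1+6d_0=a_1+5c^2,\qquad3c_1+d_0=b_0+2c^2,\qquad\kappa_4+4c_1+6d_0=p_0+3c^2.$$

Their solution is Eq. (21). At order $\lambda^6$, the coefficients of $u^2vw$, $uv^3$, $vw^2$, $uw$ and $v^2$ give

$$\begin{pmatrix}14&6&6&0&0\\12&7&6&4&0\\6&12&5&8&0\\8&6&6&0&0\\6&7&6&5&1\end{pmatrix}\begin{pmatrix}c_2\\d_1\\e\\n\\\kappa_6\end{pmatrix}=\begin{pmatrix}S_1\\S_2\\S_3\\S_4\\S_5\end{pmatrix},$$

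with the $S_i$ of Eq. (23). The solution is Eq. (22), which completes the verification.

The second Painlevé equation provides an independent check. Its solutions have no movable logarithms, so Sec. IV D leads one to expect $\kappa_4=\kappa_6=0$ for it. Eliminating the explicit time and rescaling puts it in the form

$$Q'''-\tfrac13(Q^2-Q^{-1})Q'=\varepsilon Q+Q'Q''/Q,$$

with a fold at $Q=1$. The last term adds $\partial_W\ln Q$ to $a$ and $\partial_W\ln Q\,\partial_W\ln R$ to $b$. Equations (16) and (18) then give $p=q=0$ and

$$(a_0,a_1,a_2)=\left(-\frac97,\frac{87}{49},-\frac{2349}{3773}\right),\qquad(b_0,b_1)=\left(\frac{44}{49},-\frac{1536}{3773}\right).$$

Substituting these values in Eqs. (21)–(23) gives exactly $\kappa_4=\kappa_6=0$.

## References

[1] M. Colpi et al., arXiv:2402.07571; M. Maggiore et al., JCAP 03 (2020) 050.

[2] T. Hinderer and É. É. Flanagan, Phys. Rev. D 78, 064028 (2008); J. Miller and A. Pound, Phys. Rev. D 103, 064048 (2021).

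[3] B. Wardell et al., Phys. Rev. Lett. 130, 241402 (2023); J. Mathews, B. Wardell, A. Pound and N. Warburton, arXiv:2510.16113.

[4] A. Buonanno and T. Damour, Phys. Rev. D 62, 064015 (2000); A. Ori and K. S. Thorne, Phys. Rev. D 62, 124022 (2000).

[5] G. Compère, K. Fransen and C. Jonas, Class. Quantum Grav. 37, 095013 (2020).

[6] J. L. Jaramillo and B. Krishnan, arXiv:2211.03405; A. Ribes Metidieri, B. Bonga, B. Krishnan and J. L. Jaramillo, arXiv:2606.13786.

[7] G. Compère and L. Küchler, SciPost Phys. 13, 043 (2022), arXiv:2112.02114.

[8] L. Küchler, G. Compère, L. Durkan and A. Pound, SciPost Phys. 17, 056 (2024), arXiv:2405.00170.

[9] "Transition to plunge in eccentric mass-asymmetric binary coalescence," Parts I and II, arXiv:2612.15082 and arXiv:2612.24093.

[10] L. Honet, L. Küchler, A. Pound and G. Compère, "Transition-to-plunge self-force waveforms with a spinning primary," arXiv:2510.13958.

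[11] A. Cieślik, E. Hackmann and P. Mach, arXiv:2305.07771, and references therein; Y. Mino, Phys. Rev. D 67, 084027 (2003).

[12] R. E. Langer, Phys. Rev. 51, 669 (1937).

[13] E. L. Ince, *Ordinary Differential Equations* (Dover, 1956), Chap. XIV.

[14] T. Kawai and Y. Takei, Adv. Math. 118, 1 (1996).

[15] J. Lewis, T. Kakehi, A. Pound and T. Tanaka, arXiv:2507.08081.

[16] L. Barack, T. Damour and N. Sago, Phys. Rev. D 82, 084036 (2010); M. van de Meent, Phys. Rev. Lett. 118, 011101 (2017), arXiv:1610.03497.

[17] D. Kennefick, Phys. Rev. D 58, 064012 (1998); K. Glampedakis and D. Kennefick, Phys. Rev. D 66, 044002 (2002).

[18] L. Honet et al., arXiv:2510.16112.

[19] L. Küchler, G. Compère and A. Pound, arXiv:2506.02189.
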